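\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\newcommand{\gP}{\mathcal{P}}
\newcommand{\gE}{\mathcal{E}}
\newcommand{\gF}{\mathcal{F}}
\newcommand{\gD}{\mathcal{D}}
\newcommand{\pf}[1]{\bigskip\noindent\textbf{Proof of #1}: }

\title{Sharp Identifiability of Discretely Observed\\ Subordinate Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the transition law of a subordinate diffusion, at one sampling interval, fixes both the diffusion and the L\'evy subordinator up to scale. Guo and Li (2017) proved that a smooth ergodic scalar diffusion with discrete spectrum is identified up to scale, together with the values of the Laplace exponent at its eigenvalues. We remove smoothness, ergodicity and discreteness of the spectrum, and we extend the result to reversible diffusions with a square field in any dimension. A counterexample on the unit square shows that it fails for general reversible diffusions. We then give a necessary and sufficient condition for the subordinator itself to be identified. For a scalar diffusion, a tempered stable subordinator is identified among all subordinators if and only if the diffusion has a natural boundary. For reversible It\^o diffusions, a subordinator with completely monotone L\'evy density is always identified within that class.
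\end{abstract}

\noindent\emph{Keywords}: subordinate diffusions, identifiability, boundary classification, Dirichlet forms, M\"untz spaces.

\section{Introduction}

Running a diffusion $X$ on the clock of an independent L\'evy subordinator $T$ produces a Markov process $Y_t=X_{T_t}$ with state-dependent jumps. Such processes have been fitted to interest rates \cite{CHLS} and to a volatility index \cite{GL}. In these applications $Y$ is recorded at times $0,\Delta,2\Delta,\dots$, and neither $X$ nor $T$ is seen. Speeding up $X$ by a constant factor and dividing $T$ by the same factor leaves $Y$ unchanged. At best, therefore, the pair can be recovered up to this one scale.

The closest earlier result is Theorem 2.1 of Guo and Li \cite{GL}. It concerns ergodic scalar diffusions with twice continuously differentiable coefficients and purely discrete spectrum. It states that the transition densities of $Y$ determine, up to scale, the coefficients of $X$, the drift of $T$, and the Laplace exponent of $T$ at the eigenvalues. A converse is proved under additional summability conditions, and the parameters of $T$ are recovered within the tempered stable family. This leaves two questions. Which hypotheses on $X$ are really needed? And do the values at the eigenvalues determine $T$? This paper addresses both.

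\subsection{Subordinate Diffusions}

Let $X$ be a Markov process on a state space $E$, symmetric with respect to a $\sigma$-finite measure $m$. Its transition operators form a strongly continuous semigroup $\gP_t=e^{-tA}$ on $L^2(m)$, with $A$ self-adjoint and nonnegative. We assume throughout that $A\neq0$ and that $X$ is irreducible, meaning that $\langle\gP_t1_U,1_V\rangle>0$ for all $t>0$ and all sets $U,V$ of finite positive measure. Put
\[
\gF=\gD(A^{1/2}),\qquad \gE(u,v)=\langle A^{1/2}u,A^{1/2}v\rangle,\qquad \Sigma=\operatorname{spec}(A)\setminus\{0\}.
\]
We treat two classes of diffusions. The diffusions of \cite{GL} belong to both.

\begin{assumption}\label{as1}
$E$ is an interval with endpoints $l<r$, and $X$ is a regular diffusion on $E$ with scale function $S$ and speed measure $m$, so that $A=-\frac{d}{dm}\frac{d}{dS}$. There is no killing in $E$. An endpoint in $E$ is reflecting, possibly sticky. The process is killed if it reaches an endpoint not in $E$.
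\end{assumption}

Here $S$ is any continuous strictly increasing function and $m$ is any Radon measure with full support. We use the following standard facts (\cite[Chapter 4]{IM}, \cite[Chapter II]{BS}), writing $D$ for the right derivative with respect to $S$. Every $w\in\gD(A)$ has a continuous version with
\[
dw=Dw\,dS,\qquad d(Dw)=-Aw\,dm\qquad\text{on }(l,r).
\]
Conversely, a function with compact support in $(l,r)$ that satisfies these equations, with an $L^2$ function in place of $Aw$, is in $\gD(A)$. For $\alpha>0$ the resolvent $(\alpha+A)^{-1}$ has the kernel $u(x\wedge y)v(x\vee y)$ with respect to $m$. The functions $u,v$ are positive, and on $(l,r)$
\begin{equation}\label{eq:uv}
d(Du)=\alpha u\,dm,\qquad d(Dv)=\alpha v\,dm,\qquad Du>0>Dv,\qquad vDu-uDv=1 .
\end{equation}
The endpoint $r$ is \emph{natural} if, for an interior point $x_0$, both integrals
\[
\int_{(x_0,r)}m((x_0,x])\,dS(x)\qquad\text{and}\qquad\int_{(x_0,r)}(S(x)-S(x_0))\,m(dx)
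\]
are infinite. Equivalently, $u(r-)=Du(r-)=\infty$. The definition at $l$ is symmetric.

\begin{assumption}\label{as2}
$X$ is a diffusion with a square field (carr\'e du champ). That is, there is a nonnegative symmetric bilinear map $\Gamma:\gF\times\gF\to L^1(m)$ with $\gE(u,v)=\int\Gamma(u,v)\,dm$ and with the following chain rule. If $F\in C^1(\mathbb R^n)$ has bounded gradient, $F(0)=0$ and $u_1,\dots,u_n,v\in\gF$, then $F(u)\in\gF$ and $\Gamma(F(u),v)=\sum_i\partial_iF(u)\Gamma(u_i,v)$.
\end{assumption}

We write $\Gamma(u)=\Gamma(u,u)$; see \cite{BH} for background. The main examples are the reversible It\^o diffusions, by which we mean those with $\Gamma(u)=\langle a\nabla u,\nabla u\rangle$ on a connected domain or manifold, reflected or killed at the boundary. The matrix $a$ and the density of $m$ need only be measurable, locally bounded and locally uniformly positive.

The subordinator $T$ is independent of $X$ and not identically zero. Its Laplace exponent is
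\begin{equation}\label{eq:phi}
\phi(\lambda)=\gamma\lambda+\int_{(0,\infty)}(1-e^{-\lambda s})\,\nu(ds)
=\lambda\Big(\gamma+\int_0^\infty e^{-\lambda s}\omega(s)\,ds\Big),\qquad \omega(s)=\nu(s,\infty),
\end{equation}
where $\gamma\ge0$ and $\int(1\wedge s)\,\nu(ds)<\infty$. It is strictly increasing, and $\phi(\lambda)/\lambda\to\gamma$ as $\lambda\to\infty$. The transition operators of $Y$ are
\begin{equation}\label{eq:sub}
\gP^\phi_t=\mathbb E[\gP_{T_t}]=e^{-t\phi(A)}.
\end{equation}
We call $T$ \emph{complete} if $\phi$ is a complete Bernstein function, that is, if $\nu$ has a completely monotone density \cite[Chapter 6]{SSV}. Stable, tempered stable, inverse Gaussian and gamma subordinators are complete, with or without drift.

\subsection{Issues and Related Literature}

The first issue is the diffusion. Commutation of generators was used for identification by Hansen and Scheinkman \cite{HS}, and Hansen, Scheinkman and Touzi \cite{HST} recovered a scalar diffusion from its stationary law and one eigenpair. Conley et al.\ \cite{CHLS} and Guo and Li \cite{GL} applied these ideas to scalar diffusions with a hidden clock. Chorowski and Trabs \cite{CT} obtained minimax rates for reflected scalar diffusions when the random sampling times are observed. The eigenpair method integrates an ordinary differential equation, and it needs an eigenvalue. We also start from commutation, but then use Green's functions in dimension one and rapidly oscillating test functions in general.

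The second issue is the clock. A known background L\'evy process determines the law of the clock \cite{SV}, because a continuum of values of $\phi$ is then available. A diffusion with discrete spectrum supplies only a sequence of values. That the M\"untz condition governs uniqueness of Laplace transforms on a sequence is classical \cite{Feller}; see \cite{AJ} for Bernstein functions on the integers. To decide whether a \emph{given} clock is identified, we combine Krein's method for the Chebyshev--Markov--Stieltjes inequalities \cite{KS,KN} with the Remez inequality of Borwein and Erd\'elyi \cite{BE}.

Our results improve Theorem 2.1 and Corollary 2.1 of \cite{GL} as follows.
\begin{itemize}
\item[(1)] Under Assumption \ref{as1} or \ref{as2} alone, one sampling interval identifies the diffusion up to scale, and the converse needs no summability condition (Theorem \ref{thm:diff}).
\item[(2)] For general reversible diffusions this is false already on the unit square (Theorem \ref{thm:counter}).
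\item[(3)] We give a necessary and sufficient condition for a subordinator to be identified (Theorem \ref{thm:sub}). For scalar diffusions and the usual clocks it reduces to Feller's test for a natural boundary (Corollary \ref{cor:feller}).
\item[(4)] For reversible It\^o diffusions, identification within the tempered stable family extends to the class of all complete subordinators (Theorem \ref{thm:cbf}).
\end{itemize}

\subsection{Organization of the Paper}

Section \ref{sec:diff} deals with the diffusion and Section \ref{sec:sub} with the subordinator. Section \ref{sec:ex} applies the results to specific models, and Section \ref{sec:con} concludes. The proofs of the lemmas, theorems and corollary are in the appendix.

\section{Identifiability of the Diffusion}\label{sec:diff}

Fix $\Delta>0$. Consider two pairs $(X^j,T^j)$, $j=1,2$, on the same state space, and attach the index $j$ to all associated objects.

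\begin{definition}
The two pairs are \emph{observationally equivalent} if $m_1$ and $m_2$ have the same null sets and $\mathbb E_xf(Y^1_\Delta)=\mathbb E_xf(Y^2_\Delta)$ for almost every $x$, for each measurable $f\ge0$.
\end{definition}

The condition on null sets is automatic when each $m_j$ is the stationary law and the stationary pairs $(Y^j_0,Y^j_\Delta)$ have the same law. It is also automatic under Assumption \ref{as1} when the two kernels agree at every starting point, since $X^j$ has a strictly positive transition density with respect to $m_j$.

We need two lemmas. The second is a form of the classical recipe for reading off the symbol of a differential operator, and it requires no smoothness.

\begin{lemma}\label{lem:commute}
If the pairs are observationally equivalent, then $m_2$ is a constant multiple of $m_1$. The spectral measures of $A_1$ and $A_2$ commute, and their joint spectral measure is carried by
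\[
\Lambda=\{(\lambda,\mu)\in[0,\infty)^2:\phi_1(\lambda)=\phi_2(\mu)\}.
\]
\end{lemma}

\begin{lemma}\label{lem:symbol}
Under Assumption \ref{as2}, let $u\in\gF$ be real and let $U_\xi$ be multiplication by $e^{i\xi u}$. As $\xi\to\infty$, the operator $\xi^{-2}U_\xi^{-1}AU_\xi$ converges in the strong resolvent sense to multiplication by $\Gamma(u)$.
\end{lemma}

\begin{thm}\label{thm:diff}
Suppose that $X^1$ and $X^2$ both satisfy Assumption \ref{as1}, or both satisfy Assumption \ref{as2}. The pairs are observationally equivalent if and only if $m_2$ is a multiple of $m_1$ and, for some $c>0$,
\begin{equation}\label{eq:main}
A_2=cA_1,\qquad \phi_1(\lambda)=\phi_2(c\lambda)\quad\text{for all }\lambda\in\Sigma_1.
\end{equation}
In that case $\gamma_1=c\gamma_2$, and $Y^1,Y^2$ have the same transition operators at all times.
\end{thm}

For the diffusions of \cite{GL}, $A_2=cA_1$ says that the drift and the squared volatility are both multiplied by $c$. By \eqref{eq:phi}, the second condition in \eqref{eq:main} is then their condition on the subordinators.

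Theorem \ref{thm:diff} covers singular scalar diffusions, and it covers diffusions with a square field in any dimension. One might expect it to hold for every irreducible reversible diffusion. It does not.

\begin{thm}\label{thm:counter}
There exist ergodic reversible Feller processes $X^1,X^2$ on $[0,1]^2$, with continuous paths, the same stationary law and purely discrete spectra, and there exist compound Poisson subordinators $T^1,T^2$, such that $Y^1$ and $Y^2$ have the same transition operators although $A_2$ is not a multiple of $A_1$.
\end{thm}

Both processes in the construction have independent coordinates, and each coordinate satisfies Assumption \ref{as1}. Reversibility cannot simply be dropped from Theorem \ref{thm:diff} either. Adding a rotation of angular speed $2\pi/\Delta$ to an isotropic planar Ornstein--Uhlenbeck process does not change its kernel at time $\Delta$; this is the aliasing phenomenon of \cite{Phillips}.

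\section{Identifiability of the Subordinator}\label{sec:sub}

From now on $X$ satisfies Assumption \ref{as1} or \ref{as2}. We say that $T$ is \emph{identified} if no Laplace exponent other than $\phi$ agrees with $\phi$ on $\Sigma$. By Theorem \ref{thm:diff}, this holds exactly when every pair in the same class that is observationally equivalent to $(X,T)$ is a rescaling of $(X,T)$. The next example, modelled on Stieltjes' indeterminate moment problems, shows that this can fail in the setting of \cite{GL}.

\begin{example}
Let $A=-d^2/dx^2$ on $[0,\pi]$ with reflection, so that $\Sigma=\{1,4,9,\dots\}$. For $|\arg w|<\pi/4$,
\[
1-e^{-w\sqrt\lambda}=\int_0^\infty(1-e^{-\lambda s})\frac{w\,e^{-w^2/(4s)}}{2\sqrt\pi\,s^{3/2}}\,ds .
\]
Take imaginary parts at $w=(2+i)\pi$ and note that $|w|<8$. It follows that for $|\epsilon|\le1/8$,
\[
\phi_\epsilon(\lambda)=\sqrt\lambda+\epsilon\,e^{-2\pi\sqrt\lambda}\sin(\pi\sqrt\lambda)
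\]
is a Laplace exponent, with L\'evy density $(2\sqrt\pi)^{-1}s^{-3/2}\big(1+\epsilon\operatorname{Im}[we^{-w^2/(4s)}]\big)\ge0$. All these subordinators produce the same process $Y$.
\end{example}

To state the general criterion, let $M$ be the real linear span of the functions $s\mapsto1-e^{-\lambda s}$ with $\lambda\in\Sigma$. For $p(s)=\sum_ka_k(1-e^{-\lambda_ks})\in M$ put $\ell(p)=\sum_ka_k\phi(\lambda_k)$. Define the Christoffel-type function
\[
\rho(t)=\inf\{\ell(p):\ p\in M,\ p\ge0\text{ on }[0,\infty),\ p(t)=1\},\qquad t>0 .
\]
It depends only on the values of $\phi$ on $\Sigma$. Once the scale is fixed, it is therefore determined by the law of $Y$.

\begin{thm}\label{thm:sub}
(a) Every subordinator is identified if and only if
\begin{equation}\label{eq:muntz}
\sum_{\lambda\in\Sigma}\frac{\lambda}{1+\lambda^2}=\infty .
\end{equation}
Each point of $\Sigma$ is counted once, and the sum is infinite if $\Sigma$ is uncountable.

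\noindent(b) If \eqref{eq:muntz} fails and $\inf\Sigma>0$, then no subordinator whose L\'evy measure has a nonzero absolutely continuous part is identified.

\noindent(c) If $\inf\Sigma=0$, then every subordinator with $\mathbb Ee^{\epsilon T_1}<\infty$ for some $\epsilon>0$ is identified.

\noindent(d) In all cases, $T$ is identified if and only if $\rho=0$ Lebesgue almost everywhere. Every subordinator $\tilde T$ with $\tilde\phi=\phi$ on $\Sigma$ satisfies $\tilde\gamma=\gamma$ and
\begin{equation}\label{eq:cms}
|\tilde\omega(t)-\omega(t)|\le\rho(t)\qquad\text{for all }t>0 .
\end{equation}
\end{thm}

In dimension one the answer can be read off from the coefficients, without computing any eigenvalue.

\begin{corollary}\label{cor:feller}
Let $X$ satisfy Assumption \ref{as1}.

\noindent(a) If neither endpoint is natural, then no subordinator whose L\'evy measure has a nonzero absolutely continuous part is identified.

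\noindent(b) If an endpoint is natural, then every subordinator with an exponential moment is identified. If in addition $\inf\Sigma>0$, as is the case when the spectrum is discrete, then every subordinator is identified.

\noindent In particular, a tempered stable or gamma subordinator is identified if and only if $X$ has a natural boundary.
\end{corollary}

A shape restriction on the L\'evy density restores identification whatever the boundary behaviour.

\begin{thm}\label{thm:cbf}
Let $X$ satisfy Assumption \ref{as2}, and suppose that some bounded nonconstant $u\in\gF$ has $\Gamma(u)\le1$. Then two complete subordinators whose Laplace exponents agree on $\Sigma$ have the same law.
\end{thm}

For a reversible It\^o diffusion one can take for $u$ a small multiple of any nonconstant $C^1_c$ function. By Theorems \ref{thm:diff} and \ref{thm:cbf}, the model consisting of all reversible It\^o diffusions and all complete subordinators is thus identified up to scale.

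\section{Examples}\label{sec:ex}

\begin{example}
The Ornstein--Uhlenbeck process and the ergodic square-root process have $\Sigma=\{\kappa,2\kappa,\dots\}$, so every subordinator is identified. For the Jacobi process, and for Brownian motion on a round sphere of any dimension, the distinct eigenvalues grow quadratically. There a tempered stable clock is identified among complete subordinators, but not among all subordinators.
\end{example}

\begin{example}
The VIX model of \cite[Section 5.5]{GL} has an inverse Gaussian clock and
\[
dX_t=\mu(X_t)\,dt+X_t^\beta\,dW_t,\qquad \mu(x)=c_0+c_1x+c_2x^2,
\]
on $(0,\infty)$. The fitted values are $c_0=0.0053$ and $\beta=2.3695$. Suppose only that $c_0>0$ and $\beta>3/2$. We have $S'(x)=\exp(-\int^x2\mu(y)y^{-2\beta}dy)$ and $m'(x)=2x^{-2\beta}/S'(x)$. At infinity $S'$ has a positive finite limit, so $\int^\infty S\,dm<\infty$. Near zero, the identity $(1/S')'=\mu m'$ gives $m((0,x])S'(x)\le2/c_0$, so $\int_0m((0,x])\,dS(x)<\infty$. Neither endpoint is natural. Consequently no amount of data can establish that the clock is inverse Gaussian. It is, however, the only complete subordinator that produces this $Y$, up to scale.
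\end{example}

\begin{example}
Absolute continuity cannot be omitted from Theorem \ref{thm:sub}(b). Let $\nu$ consist of $J$ atoms. The span of $2J+2$ of the functions defining $M$ contains a nonzero $p$ with double zeros at $0$ and at each atom. A combination of $2J+3$ exponentials has no further real zeros, so we may take $p\ge0$. Since $\ell(p)=0$, the function $\rho$ vanishes off the atoms. Such a clock is identified for every $X$.
\end{example}

\section{Conclusions}\label{sec:con}

For scalar diffusions without interior killing, and for reversible diffusions with a square field, Theorems \ref{thm:diff} and \ref{thm:sub} decide for each pair $(X,T)$ whether the observations determine it up to scale. The diffusion is always determined. The subordinator is determined exactly when $\rho$ vanishes almost everywhere. Beyond these two classes even the diffusion may be lost. For purely singular L\'evy measures our criterion remains variational. We have not treated nonreversible diffusions, nor rates for nonparametric estimation of $\nu$ in the identified case.

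\appendix
\section{Proofs}

\pf{Lemma \ref{lem:commute}}
Let $K$ be the common transition operator at time $\Delta$, and let $h=dm_2/dm_1$. Since $K$ is symmetric for both measures, for $f,g\ge0$ we have
\[
\int g\,hKf\,dm_1=\int hf\,Kg\,dm_1=\int g\,K(hf)\,dm_1 .
\]
If $h$ is not constant, there are $a<b$ and sets $U\subset\{h\le a\}$, $V\subset\{h\ge b\}$ of finite positive $m_1$-measure. With $f=1_U$ and $g=1_V$ the identity gives $b\langle K1_U,1_V\rangle\le a\langle K1_U,1_V\rangle$. This is impossible, since $\langle K1_U,1_V\rangle>0$ by \eqref{eq:sub} and irreducibility. So $h$ is constant.

Now $K=e^{-\Delta\phi_1(A_1)}=e^{-\Delta\phi_2(A_2)}$ on a common space $L^2(m)$. Each $e^{-\Delta\phi_j}$ is continuous and strictly decreasing, so the spectral projections of $A_j$ are spectral projections of $K$. They therefore commute, and the equality of the two expressions for $K$ places the joint spectral measure on $\Lambda$. \qed

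\pf{Lemma \ref{lem:symbol}}
Extend $\Gamma$ and $\gE$ sesquilinearly to complex functions. Fix $\alpha>0$ and $v\in L^2\cap L^\infty$, and put
\[
w_\xi=(\alpha+\xi^{-2}A)^{-1}U_\xi v,\qquad f_\xi=U_\xi^{-1}w_\xi .
\]
Then $\|f_\xi\|_2\le\|v\|_2/\alpha$, $\|f_\xi\|_\infty\le\|v\|_\infty/\alpha$ and $\xi^{-2}\gE(w_\xi,w_\xi)\le\|v\|_2^2/\alpha$. As $w_\xi$ is bounded, the chain rule gives $f_\xi\in\gF$ and
\[
\Gamma(f_\xi)^{1/2}\le\Gamma(w_\xi)^{1/2}+\xi|w_\xi|\Gamma(u)^{1/2}.
\]
Thus $f_\xi/\xi$ is bounded in the Hilbert space $\gF$. It tends to zero in $L^2$, so it tends to zero weakly in $\gF$.

Let $\psi\in\gF\cap L^\infty$ be real. Testing the equation for $w_\xi$ against $U_\xi\psi$ and using the chain rule, we get
\[
\langle v,\psi\rangle=\int(\alpha+\Gamma(u))f_\xi\psi\,dm+\frac1\xi\gE(f_\xi/\xi,\psi)+\frac i\xi\int f_\xi\Gamma(u,\psi)\,dm-i\int\psi\,\Gamma(f_\xi/\xi,u)\,dm .
\]
The second and third terms on the right are $O(1/\xi)$. The fourth tends to zero, because $g\mapsto\int\psi\,\Gamma(g,u)\,dm$ is a bounded functional on $\gF$.

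Let $f$ be a weak $L^2$ limit of a subsequence of $f_\xi$. By the uniform bound, this subsequence also converges against $L^1$ functions. Hence $\int((\alpha+\Gamma(u))f-v)\psi\,dm=0$. Take $\psi=\gP_t1_V$ with $m(V)<\infty$ and let $t\to0$. This shows that $f=v/(\alpha+\Gamma(u))$.

We have proved weak convergence of the resolvents for every $\alpha>0$. The functions $\alpha\mapsto\langle f_\xi,v\rangle$ are convex and converge to a smooth function, so their derivatives $-\|f_\xi\|_2^2$ converge to its derivative $-\|f\|_2^2$. The convergence is therefore strong, and it extends to all $v\in L^2$ by density. \qed

\pf{Theorem \ref{thm:diff}}
``$\Leftarrow$'': By the spectral theorem, \eqref{eq:main} gives $\phi_1(A_1)=\phi_2(A_2)$. So the operators \eqref{eq:sub} agree for all $t$. The set $\Sigma_1$ is unbounded. Under Assumption \ref{as1} this is because $\gF$ consists of continuous functions and so is not all of $L^2$. Under Assumption \ref{as2} it follows from Lemma \ref{lem:symbol}, applied to some $u$ with $\gE(u,u)>0$. Dividing \eqref{eq:main} by $\lambda$ and letting $\lambda\to\infty$ in $\Sigma_1$ gives $\gamma_1=c\gamma_2$.

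\smallskip
``$\Rightarrow$'': By Lemma \ref{lem:commute} we may normalize so that $m_1=m_2=m$. It suffices to prove $A_2=cA_1$. Indeed, the continuous function $\phi_1(\lambda)-\phi_2(c\lambda)$ then vanishes on the spectrum of $A_1$.

\smallskip
\noindent\emph{Case 1: Assumption \ref{as1}.} Fix $y\in(l,r)$. Take disjoint nondegenerate compact intervals $J_1<J_2<J_3$ in $(y,r)$. Choose $a_1,a_3>0$ so that $f=a_11_{J_1}-1_{J_2}+a_31_{J_3}$ satisfies $\int f\,dm=\int S_2f\,dm=0$, and put
\[
g(x)=\int(S_2(x)-S_2(z))^+f(z)\,m(dz).
\]
This function vanishes to the left of $J_1$ and to the right of $J_3$. As a function of $S_2$ it is convex on each side of $J_2$ and concave on $J_2$. Hence $g\ge0$ and $g\ne0$. Also $g\in\gD(A_2)$ and $A_2g=-f$.

Let $G=(\alpha+A_1)^{-1}$, and let $u,v$ be the functions in \eqref{eq:uv} for $A_1$. By commutation, $Gg\in\gD(A_2)$ and $A_2Gg=-Gf$. On $(l,y)$ we have $Gg=\langle v,g\rangle u$ and $Gf=\langle v,f\rangle u$, where $\langle v,g\rangle>0$. So with $\beta=\langle v,f\rangle/\langle v,g\rangle$,
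\[
du=D_2u\,dS_2,\qquad d(D_2u)=\beta u\,dm\qquad\text{on }(l,y).
\]
Put $p=D_1u$, which is positive and strictly increasing. Since $dp=\alpha u\,dm$, we have $D_2u=(\beta/\alpha)p+C$ for a constant $C$. Since also $du=p\,dS_1$,
\[
dS_1=h\,dS_2,\qquad h=\frac\beta\alpha+\frac Cp\qquad\text{on }(l,y).
\]
The function $h$ is the unique right-continuous density of $dS_1$ with respect to $dS_2$, so it does not depend on $\alpha$.

Let $l<x_0<x_1<x_2<y$. For $z>x_0$ we have $u(z)\ge p(x_0)(S_1(z)-S_1(x_0))$. Integrating this bound in $dp=\alpha u\,dm$, we find
\[
|h(x_2)-h(x_1)|\le\frac{|C|}{p(x_1)}=\frac{|h(x_1)-h(x_0)|\,p(x_0)}{p(x_1)-p(x_0)}\le\frac{|h(x_1)-h(x_0)|}{\alpha\int_{(x_0,x_1]}(S_1-S_1(x_0))\,dm}.
\]
Letting $\alpha\to\infty$ gives $h(x_2)=h(x_1)$. As $y$ is arbitrary, $dS_1=c\,dS_2$ on $(l,r)$ for a constant $c>0$. Under Assumption \ref{as1} the data $(E,S,m)$ determine the boundary conditions, so $A_2=cA_1$.

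\smallskip
\noindent\emph{Case 2: Assumption \ref{as2}.} Define
\[
\mathcal C=\{z\in[0,\infty)^2:\operatorname{dist}(z,\xi^{-2}\Lambda)\to0\text{ as }\xi\to\infty\}.
\]
This set is invariant under positive dilations. Since $\phi_1$ and $\phi_2$ are strictly increasing, any two points $(a,b),(a',b')$ of $\Lambda$ satisfy $(a-a')(b-b')\ge0$. The same then holds in $\mathcal C$.

Suppose two points of $\mathcal C$ had $ab'>a'b$. Choose $\theta$ with $b/b'<\theta<a/a'$, where $a/0=\infty$. Then $(a-\theta a')(b-\theta b')<0$, a contradiction. So $\mathcal C$ lies in a line $\{c_1a=c_2b\}$, with $c_1,c_2\ge0$ not both zero.

Let $u\in\gF_1\cap\gF_2$ be real, and put $B_j^\xi=\xi^{-2}U_\xi^{-1}A_jU_\xi$. These two operators commute, and their joint spectral measure is carried by $\xi^{-2}\Lambda$. By Lemma \ref{lem:symbol}, for continuous $\chi_1,\chi_2$ with compact support,
\[
\chi_1(B^\xi_1)\chi_2(B^\xi_2)\to\chi_1(\Gamma_1(u))\chi_2(\Gamma_2(u))\qquad\text{strongly}.
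\]
If $z\notin\mathcal C$, some neighbourhood of $z$ misses $\xi^{-2}\Lambda$ along a sequence $\xi\to\infty$. Choosing $\chi_1\otimes\chi_2$ supported in that neighbourhood and positive at $z$, we see that $z$ is not in the essential range of $(\Gamma_1(u),\Gamma_2(u))$. Hence $c_1\Gamma_1(u)=c_2\Gamma_2(u)$ almost everywhere, and so
\[
c_1\gE_1(u,u)=c_2\gE_2(u,u)\qquad\text{for all }u\in\gF_1\cap\gF_2 .
\]
The joint spectral subspaces of bounded sets lie in $\gF_1\cap\gF_2$. The joint spectral measure is therefore carried by $\{c_1\lambda=c_2\mu\}$. Since neither operator is zero, $c_1,c_2>0$ and $A_2=(c_1/c_2)A_1$. \qed

\pf{Theorem \ref{thm:counter}}
\emph{Step 1: speed measures.} For a finite nonzero measure $m$ on $[0,1]$, consider the compact quadratic form $V_m(u)=\min_a\int(u-a)^2dm$ on $H^1[0,1]/\mathbb R$, with squared norm $\int u'^2dx$. Denote its min-max values by $1/b_1(m)\ge1/b_2(m)\ge\dots\ge0$, and put $b_0(m)=0$.

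If $m$ has full support, the $b_i(m)$ are the eigenvalues of the reflecting diffusion on $[0,1]$ in natural scale with speed measure $m$. If $m$ consists of $n+1$ atoms, then $V_m$ has rank $n$, so exactly $b_0,\dots,b_n$ are finite. For any finite measure $\eta$ we have $V_m(u)\le V_{m+\eta}(u)\le V_m(u)+\|\eta\|\int u'^2dx$, whence
\begin{equation}\label{eq:perturb}
|1/b_i(m+\eta)-1/b_i(m)|\le\|\eta\|,\qquad i\ge1 .
\end{equation}
So adding a new atom to a finitely supported $m$ creates one more finite eigenvalue $R$. As the mass of the atom tends to zero, $R\to\infty$ and the other eigenvalues converge to their previous values.

\smallskip
\noindent\emph{Step 2: induction.} Let $x_0,x_1,\dots$ be distinct points, dense in $[0,1]$. At each stage we have finitely supported measures $m,m'$, with finite eigenvalues $b_i$ and $b'_j$. We also have finite measures $\nu_1,\nu_2$ with compact support in $(0,2]$ and Laplace transforms $L_1,L_2$. They satisfy:
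\begin{itemize}
\item[(i)] the sums $b_i+b'_j$ are distinct;
\item[(ii)] $L_1(b_i+b'_j)=L_2(b_i+2b'_j)$ for all $i,j$;
\item[(iii)] $\nu_1\ge\theta\,ds$ on $[1,2]$ for some $\theta>1$.
\end{itemize}
Start with $m=m'=\delta_{x_0}$ and $\nu_1=\nu_2=2\cdot1_{[1,2]}\,ds$. Add a small atom alternately to $m$ and to $m'$, each time at the first point $x_n$ not yet charged by that measure. Property (i) persists if the atom is small enough.

Call the equations in (ii) that do not involve $R$ the old equations. The new equations have the form $L_1(R+d)=L_2(\alpha R+\beta d)$. Here $(\alpha,\beta)$ is $(1,2)$ or $(2,1)$, and $d$ runs over the finite eigenvalues of the unchanged measure, which are distinct by (i).

Choose $\delta\in(0,1]$ so that $\nu_1,\nu_2$ are supported in $[\delta,2]$, and put $J=[\delta/10,\delta/5]$. To $\nu_1$ add
\[
f(s)1_{[1,2]}(s)\,ds+e^{-\delta R/2}e^{Rs}(1+g(s))1_J(s)\,ds .
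\]
To $\nu_2$ add the image of $e^{-\delta R/2}e^{\alpha Rs/\beta}1_J(s)\,ds$ under $s\mapsto s/\beta$; this has mass at most $e^{-\delta R/10}$. The unknown $f$ lies in the span of the $e^{-xs}$, where $x$ runs over the sums $b_i+b'_j$ before the atom is added. The unknown $g$ lies in the span of the $e^{-ds}$.

Below, $L_1$ and $L_2$ denote the transforms before these additions. In each new equation the term $e^{-\delta R/2}\int_Je^{-ds}ds$ appears on both sides and cancels. What remains is
\[
\int_Je^{-ds}g(s)\,ds+e^{\delta R/2}\int_1^2e^{-(R+d)s}f(s)\,ds=e^{\delta R/2}\big(L_2(\alpha R+\beta d)-L_1(R+d)\big)=O(e^{-\delta R/2}).
\]
In an old equation the arguments $(x,y)$ have moved to $(\tilde x,\tilde y)=(x,y)+o(1)$, and the equation reads
\[
\int_1^2e^{-\tilde xs}f(s)\,ds+e^{-\delta R/2}\int_Je^{(R-\tilde x)s}g(s)\,ds=L_2(\tilde y)-L_1(\tilde x)+O(e^{-\delta R/10})=o(1).
\]
These equations form a square linear system for the coefficients of $f$ and $g$. As the mass of the atom tends to zero, the right side tends to zero. The matrix tends to a block diagonal matrix whose two blocks are Gram matrices of distinct exponentials, hence invertible. So for a small atom the system has a solution, and $f,g\to0$ uniformly.

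We can therefore keep the measures positive, preserve (i)--(iii), and change each of the four measures by at most $2^{-n}$ in total variation at step $n$.

\smallskip
\noindent\emph{Step 3: the limit.} The four measures converge in total variation. The limits $m,m'$ have full support, and $\nu_1,\nu_2$ are finite nonzero measures on $(0,2]$. By \eqref{eq:perturb}, property (ii) holds in the limit for all $i,j\ge0$. The case $i=j=0$ gives $L_1(0)=L_2(0)$. Thus the compound Poisson exponents $\phi_k=L_k(0)-L_k$ satisfy $\phi_1(b_i+b_j')=\phi_2(b_i+2b'_j)$.

Let $Z,Z'$ be independent reflecting diffusions in natural scale with speed measures $m,m'$. Put
\[
X^1_t=(Z_t,Z'_t),\qquad X^2_t=(Z_t,Z'_{2t}).
\]
Both are ergodic reversible Feller processes with continuous paths, and their stationary law is proportional to $m\otimes m'$. Products of eigenfunctions form an orthonormal basis in which $A_1$ and $A_2$ have eigenvalues $b_i+b'_j$ and $b_i+2b'_j$. Hence $\phi_1(A_1)=\phi_2(A_2)$. By the Feller property and full support, the kernels of $Y^1$ and $Y^2$ agree at every starting point. The ratio of the eigenvalues is $1$ at $(i,j)=(1,0)$ and $2$ at $(0,1)$, so $A_2$ is not a multiple of $A_1$. \qed

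\bigskip
For Theorem \ref{thm:sub} we temporarily allow killing. A \emph{triple} $(\gamma,\nu,\kappa)$ consists of a drift, a L\'evy measure and a number $\kappa\ge0$. It defines the functional
\[
p\mapsto\gamma p'(0)+\int p\,d\nu+\kappa p(\infty)
\]
on $M$. Its exponent is given by \eqref{eq:phi} with $\omega(s)=\nu(s,\infty)+\kappa$. The triple of $T$ has $\kappa=0$ and represents $\ell$.

Triples correspond to finite measures $\gamma\delta_0+\frac s{1+s}\nu(ds)+\kappa\delta_\infty$ on the compact space $[0,\infty]$. Under this correspondence the functional is integration of $p(s)(1+s)/s$, which extends continuously to $[0,\infty]$. For $p(s)=1-e^{-\lambda s}$ the extension is strictly positive. This has two consequences. The triples representing a given functional on the span of finitely many of these functions form a weakly compact set. And by the M.~Riesz extension theorem, any linear functional on $M$ that is nonnegative on nonnegative functions is represented by a triple.

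\begin{lemma}\label{lem:move}
Let $\Sigma=\{\lambda_1<\lambda_2<\cdots\}$ with $\sum1/\lambda_n<\infty$. Suppose that $\ell$ is represented by a triple $(\gamma_*,\nu_*,\kappa_*)$ in which $\nu_*$ has a nonzero absolutely continuous part. Then for every large $t$, $\ell$ is also represented by a triple with no killing whose L\'evy measure has an atom at $t$.
\end{lemma}

\begin{proof}
We use the following theorem of Borwein and Erd\'elyi \cite{BE}. Let $0=\mu_0<\mu_1<\cdots$ with $\sum_{i\ge1}1/\mu_i<\infty$, and let $\eta>0$. Then there is a constant $C$ such that $\sup_{[0,\varrho]}|P|\le C\sup_V|P|$ for every $P\in\operatorname{span}\{x^{\mu_i}\}$ and every set $V\subset[\varrho,1]$ of measure at least $\eta$.

Choose $\epsilon>0$ and a compact set $K\subset(0,\infty)$ of positive measure with $\nu_*\ge\epsilon1_K\,ds$. For any function $P$, we have $|P|\le2\|P\|_{L^1(K)}/|K|$ on at least half of $K$. Substituting $x=e^{-s}$, we obtain
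\[
\sup_{\max K\le s\le\infty}|P(s)|\le C\|P\|_{L^1(K)},\qquad P\in\operatorname{span}\{e^{-\mu_is}\}.
\]
Apply this first to $p\in M$. Then apply it to $e^{\lambda_1s}(p(s)-p(\infty))$, whose exponents $\lambda_n-\lambda_1$ also satisfy the hypothesis. For $t\ge\max K$ this gives
\[
|p(t)|\le C\|p\|_{L^1(K)},\qquad |p(t)-p(\infty)|\le C'e^{-\lambda_1t}\|p\|_{L^1(K)} .
\]
So for large $t$ and small $a>0$, the functional $p\mapsto\kappa_*p(\infty)-(\kappa_*+a)p(t)$ on $M$ has norm at most $\epsilon$ with respect to $L^1(K)$. By the Hahn--Banach theorem it equals $\int_Kph\,ds$ for some $h$ with $|h|\le\epsilon$. The required triple is $(\gamma_*,\ \nu_*+h1_K\,ds+(\kappa_*+a)\delta_t,\ 0)$.
\end{proof}

\pf{Theorem \ref{thm:sub}}
(a) If $\phi$ and $\tilde\phi$ are exponents of triples, then $(\phi(z)-\tilde\phi(z))/(1+z)$ is bounded and holomorphic on $\operatorname{Re}z>0$. Unless it vanishes identically, its positive zeros satisfy the Blaschke condition $\sum\lambda/(1+\lambda^2)<\infty$. So \eqref{eq:muntz} implies identification, even among triples with killing.

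Conversely, suppose the sum is finite. Let $B(z)=\prod_{\lambda\in\Sigma}\pm\frac{z-\lambda}{z+\lambda}$ be the Blaschke product, with the plus sign exactly when $\lambda\le1$. On the right half-plane, $|B|\le1$ and
\[
|B'(z)|\le\sum_{\lambda\in\Sigma}\frac{2\lambda}{\lambda^2+|z|^2}\le C(1+|z|^{-2}).
\]
Hence $F(z)=z^2B(z)/(1+z)^4$ and $F'(z)$ are both $O(|1+z|^{-2})$. By the Paley--Wiener theorem, $F$ is the Laplace transform of a real function $k\neq0$ with $(1+s)k\in L^2$. In particular $k\in L^1$, and $\int k\,ds=F(0+)=0$. Thus $\int(1-e^{-\lambda s})k(s)\,ds=-F(\lambda)=0$ on $\Sigma$. The L\'evy measures $k^+ds$ and $k^-ds$ give two different subordinators whose exponents agree on $\Sigma$.

\smallskip
(b) Here $\Sigma$ is a sequence as in Lemma \ref{lem:move}. Apply that lemma to the triple of $T$, with $t$ not an atom of $\nu$.

\smallskip
(c) Suppose $\tilde\phi=\phi$ on $\Sigma$. By Rolle's theorem, each derivative of $\tilde\phi-\phi$ vanishes along some sequence tending to $0$. The derivatives of $\phi$ and $\tilde\phi$ are monotone, so their limits at $0$ agree. This says that $\gamma\delta_0+s\nu(ds)$ and $\tilde\gamma\delta_0+s\tilde\nu(ds)$ have the same moments. The first measure has an exponential moment, so the two are equal.

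\smallskip
(d) The equality $\tilde\gamma=\gamma$ holds because $\Sigma$ is unbounded. The first two steps below prove \eqref{eq:cms}, following the classical method of canonical representations \cite{KS,KN}. We use the fact that a nonzero combination of $n$ distinct real exponentials has at most $n-1$ real zeros, counted with multiplicity.

\smallskip
\noindent\emph{Step 1: an extremal triple.} Fix $t>0$ and $p\in M$ with $p\ge0$ and $p(t)=1$. Let $M_N$ be the span of the functions $1-e^{-\lambda_is}$, $1\le i\le N$, that occur in $p$. Among the triples representing $\ell$ on $M_N$, choose one, $(\gamma_*,\nu_*,\kappa_*)$, that maximizes $a=\nu_*(\{t\})$. It exists by compactness and upper semicontinuity. Clearly $a\le\ell(p)$.

The functional $q\mapsto\ell(q)-aq(t)$ lies in the convex cone of representable functionals on $M_N$. It is not an interior point, since otherwise $a$ could be increased. A supporting hyperplane gives a nonzero $q\in M_N$ with $q\ge0$ and $\ell(q)=aq(t)$. Hence $\nu_*-a\delta_t$ consists of finitely many atoms $t_1<\dots<t_J$, each at least a double zero of $q$. Moreover $q(0)=0$, and $q'(0)=0$ if $\gamma_*>0$. If $\kappa_*>0$, the constant term $q(\infty)$ vanishes. Counting zeros, we get
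\begin{equation}\label{eq:count}
2J+1_{\{\gamma_*>0\}}+1_{\{\kappa_*>0\}}\le N-1 .
\end{equation}

\noindent\emph{Step 2: sign changes.} We claim that every $\tilde T$ with $\tilde\phi=\phi$ on $\Sigma$ satisfies
\begin{equation}\label{eq:bracket}
\omega_*(t)\le\tilde\omega(t)\le\omega_*(t)+a .
\end{equation}
Put $W=\omega_*-\tilde\omega$. By \eqref{eq:phi},
\begin{equation}\label{eq:orth}
(\gamma_*-\tilde\gamma)\psi(0)+\int_0^\infty\psi W\,ds=0\qquad\text{for all }\psi\in\operatorname{span}\{e^{-\lambda_1s},\dots,e^{-\lambda_Ns}\}.
\end{equation}
The points $t_j$ cut $(0,\infty)$ into $J+1$ intervals. On each of them $W$ is nondecreasing, apart from a downward jump of size at most $a$ at $t$.

Suppose \eqref{eq:bracket} fails. If $W(t)>0$, then $W>0$ from $t$ to the end of the interval containing $t$. If $W(t)<-a$, then $W<0$ from the start of that interval up to $t$. In either case $W$ is not almost everywhere zero, and on each of the $J+1$ intervals it is first nonpositive and then nonnegative, where either part may be empty. On the last interval, $W$ is eventually positive if $\kappa_*>0$, and nonpositive throughout if $\kappa_*=0$.

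List the $t_j$ together with one switching point for each interval, omitting that of the last interval if $\kappa_*=0$. Add the point $0$ if $\gamma_*>0$. By \eqref{eq:count} the list has $n\le N-1$ entries, counted with repetitions. Some combination $\psi$ of $n+1$ of the exponentials has exactly these real zeros, with these multiplicities. Choose its sign so that it matches the pattern of $W$ just described, starting with the nonpositive part. Then $\int\psi W\,ds>0$ and $\psi(0)\le0$.

If $\gamma_*>0$, then $\psi(0)=0$. If $\gamma_*=0$, then $(\gamma_*-\tilde\gamma)\psi(0)\ge0$. Both cases contradict \eqref{eq:orth}, so \eqref{eq:bracket} holds.

Since \eqref{eq:bracket} applies to $T$ as well, $|\tilde\omega(t)-\omega(t)|\le a\le\ell(p)$. Taking the infimum over $p$ gives \eqref{eq:cms}. In particular, $T$ is identified if $\rho=0$ almost everywhere.

\smallskip
\noindent\emph{Step 3: the converse.} The function $\rho$ is upper semicontinuous, hence measurable. If it is not almost everywhere zero, then $\rho\ge\epsilon>0$ on a compact set $K\subset(0,\infty)$ of positive measure. Let $\pi$ be any probability measure on $K$. The functional $p\mapsto\ell(p)-\epsilon\int p\,d\pi$ is nonnegative on nonnegative elements of $M$. So $\ell$ is represented by a triple with $\nu_*\ge\epsilon\pi$.

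First take $\pi=\delta_t$, where $t\in K$ is not an atom of $\nu$. This gives a triple different from that of $T$, and by the proof of (a), condition \eqref{eq:muntz} fails. If $\inf\Sigma=0$, then $\kappa_*=\phi_*(0+)=\phi(0+)=0$, so $T$ is not identified.

If $\inf\Sigma>0$, take instead for $\pi$ the normalized Lebesgue measure on $K$. Lemma \ref{lem:move} then gives a subordinator that represents $\ell$ and has an atom at a point where $\nu$ has none. Again $T$ is not identified. \qed

\pf{Corollary \ref{cor:feller}}
We first show that $(1+A)^{-1}$ is of trace class if and only if neither endpoint is natural. This is close to classical results on eigenfunction expansions \cite{McKean}, and we include the argument.

Take $\alpha=1$ in \eqref{eq:uv}. The resolvent kernel is the reproducing kernel of $\gF$. Hence the trace equals $\int uv\,dm$, both being the squared Hilbert--Schmidt norm of the embedding of $\gF$ in $L^2$. By symmetry it suffices to study this integral over $(x_0,r)$.

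If $u(r-)<\infty$, the integral is at most $u(r-)|Dv(x_0)|$. If $Du(r-)<\infty$, it is at most $v(x_0)Du(r-)$. So it is finite when $r$ is not natural.

Conversely, suppose it is finite. Put $\theta=vDu\in(0,1)$. By \eqref{eq:uv},
\[
d\theta=uv\,dm-Du\,|Dv|\,dS,\qquad uv\,dm=\theta\,\frac{d(Du)}{Du},\qquad Du\,|Dv|\,dS=(1-\theta)\frac{du}u .
\]
Since $\theta$ is bounded, the first identity shows that $Du\,|Dv|\,dS$ has finite mass near $r$ and that $\theta(r-)$ exists. If $\theta(r-)>0$, then $\int^rd(Du)/Du<\infty$. This forces $Du$ to be bounded, because the integral over $(x,y]$ is at least $1-Du(x)/Du(y)$. If $\theta(r-)=0$, then $\int^rdu/u<\infty$, so $u$ is bounded. In both cases $r$ is not natural.

Eigenfunctions solve a second-order equation, so each eigenvalue has multiplicity at most two. Therefore $(1+A)^{-1}$ is of trace class exactly when $\inf\Sigma>0$ and \eqref{eq:muntz} fails. Part (a) now follows from Theorem \ref{thm:sub}(b). If an endpoint is natural, then either $\inf\Sigma=0$ or \eqref{eq:muntz} holds. Part (b) follows from Theorem \ref{thm:sub}(c) and (a). \qed

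\pf{Theorem \ref{thm:cbf}}
A complete exponent has the form $\phi(z)=\gamma z+\int_{(0,\infty)}\frac z{z+t}\,\tau(dt)$ for a positive measure $\tau$ \cite[Theorem 6.2]{SSV}. So $H(w)=\phi(w^2)/w$ is holomorphic with nonnegative real part on $\operatorname{Re}w>0$. Suppose two different complete exponents agree on $\Sigma$. Then $(1+H)^{-1}-(1+\tilde H)^{-1}$ is bounded, is not identically zero, and vanishes at $\sqrt\lambda$ for each $\lambda\in\Sigma$. The Blaschke condition gives
\begin{equation}\label{eq:thin}
\sum_{\lambda\in\Sigma,\ \lambda>1}\lambda^{-1/2}<\infty .
\end{equation}
We show that this is incompatible with finite propagation speed.

Since $u$ is not constant, there are $a\in\mathbb R$, $d>0$ and sets $U\subset\{u\le a\}$, $V\subset\{u\ge a+d\}$ of finite positive measure. Put $f_t=\gP_t1_U$. We use the usual Davies--Gaffney argument. For $\alpha>0$, the chain rule and $\Gamma(u)\le1$ give $\Gamma(f_t,e^{2\alpha u}f_t)\ge-\alpha^2e^{2\alpha u}f_t^2$. Hence $\|e^{\alpha u}f_t\|_2\le e^{\alpha^2t}\|e^{\alpha u}1_U\|_2$. Taking $\alpha=d/(2t)$, we obtain
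\[
\langle\gP_t1_U,1_V\rangle\le\sqrt{m(U)m(V)}\,e^{-d^2/(4t)}\qquad\text{for all }t>0 .
\]
For a nonnegative self-adjoint $A$, this bound implies $\langle\cos(t\sqrt A)1_U,1_V\rangle=0$ for $|t|<d$. See the proof of Theorem 3.4 in \cite{CS}, which uses only the bound for the two functions concerned. So the finite signed spectral measure $\mu$ of the pair $(1_U,1_V)$ satisfies
\begin{equation}\label{eq:wave}
\int\cos(t\sqrt\lambda)\,\mu(d\lambda)=0\qquad\text{for }|t|<d .
\end{equation}

Let $Z$ be the sum of independent uniform variables on $[-\pi/\sqrt\lambda,\pi/\sqrt\lambda]$, one for each $\lambda\in\Sigma$ with $\lambda>R^2$. By \eqref{eq:thin}, $|Z|\le d/2$ when $R$ is large. The characteristic function of $Z$ is
\[
F(\xi)=\prod_{\lambda\in\Sigma,\ \lambda>R^2}\frac{\sin(\pi\xi/\sqrt\lambda)}{\pi\xi/\sqrt\lambda}.
\]
It is positive on $[0,R]$ and vanishes at $\sqrt\lambda$ for every $\lambda\in\Sigma$ with $\lambda>R^2$. Replace $t$ by $t+Z$ in \eqref{eq:wave} and take expectations. This gives
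\[
\int_{[0,R^2]}\cos(t\sqrt\lambda)F(\sqrt\lambda)\,\mu(d\lambda)=0\qquad\text{for }|t|<d/2 .
\]
The left side is entire in $t$, so it vanishes identically. Hence $\mu=0$ on $[0,R^2]$. Letting $R\to\infty$ gives $\mu=0$, and so $\langle\gP_t1_U,1_V\rangle=0$ for all $t$. This contradicts irreducibility. \qed

\begin{thebibliography}{99}
\small
\bibitem{AJ} R. Aguech and W. Jedidi. Complete monotonicity and Bernstein properties of functions are characterized by their restriction on $\mathbb N_0$. arXiv:1511.08345.
\bibitem{BS} A. N. Borodin and P. Salminen. \emph{Handbook of Brownian Motion: Facts and Formulae}, 2nd ed. Birkh\"auser, 2002.
\bibitem{BE} P. Borwein and T. Erd\'elyi. Generalizations of M\"untz's theorem via a Remez-type inequality for M\"untz spaces. \emph{J. Amer. Math. Soc.} 10 (1997), 327--349.
\bibitem{BH} N. Bouleau and F. Hirsch. \emph{Dirichlet Forms and Analysis on Wiener Space}. De Gruyter, 1991.
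\bibitem{CT} J. Chorowski and M. Trabs. Spectral estimation for diffusions with random sampling times. \emph{Stochastic Process. Appl.} 126 (2016), 2976--3008.
\bibitem{CHLS} T. G. Conley, L. P. Hansen, E. G. J. Luttmer and J. A. Scheinkman. Short-term interest rates as subordinated diffusions. \emph{Rev. Financ. Stud.} 10 (1997), 525--577.
\bibitem{CS} T. Coulhon and A. Sikora. Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem. \emph{Proc. London Math. Soc.} 96 (2008), 507--544.
\bibitem{Feller} W. Feller. On M\"untz' theorem and completely monotone functions. \emph{Amer. Math. Monthly} 75 (1968), 342--350.
\bibitem{GL} W. Guo and L. Li. Parametric inference for discretely observed subordinate diffusions. arXiv:1706.05486, 2017.
\bibitem{HS} L. P. Hansen and J. A. Scheinkman. Back to the future: generating moment implications for continuous-time Markov processes. \emph{Econometrica} 63 (1995), 767--804.
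\bibitem{HST} L. P. Hansen, J. A. Scheinkman and N. Touzi. Spectral methods for identifying scalar diffusions. \emph{J. Econometrics} 86 (1998), 1--32.
\bibitem{IM} K. It\^o and H. P. McKean. \emph{Diffusion Processes and Their Sample Paths}. Springer, 1965.
\bibitem{KS} S. Karlin and W. J. Studden. \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience, 1966.
\bibitem{KN} M. G. Krein and A. A. Nudel'man. \emph{The Markov Moment Problem and Extremal Problems}. American Mathematical Society, 1977.
\bibitem{McKean} H. P. McKean. Elementary solutions for certain parabolic partial differential equations. \emph{Trans. Amer. Math. Soc.} 82 (1956), 519--548.
\bibitem{Phillips} P. C. B. Phillips. The problem of identification in finite parameter continuous time models. \emph{J. Econometrics} 1 (1973), 351--362.
\bibitem{SV} O. Sauri and A. E. D. Veraart. On the class of distributions of subordinated L\'evy processes. arXiv:1505.00186.
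\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek. \emph{Bernstein Functions: Theory and Applications}, 2nd ed. De Gruyter, 2012.
\end{thebibliography}

\end{document}
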